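\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\Zd}{\mathbb{Z}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Survival on subcritical dynamical percolation]{A short proof that the contact process can survive on subcritical dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the contact process on dynamic edges (CPDE), an infection spreads on $\Zd$ through edges that open at rate $vp$ and close at rate $v(1-p)$. Deshayes and Marchand showed that, for $d\ge2$, there is a density $p<p_c(d)$ at which survival is possible at every speed $v$, provided the infection rate is large. We give a short proof of their theorem, with no enhancement argument and no domination theorem for dependent fields. The proof also yields an explicit sufficient condition, $p+\frac{p(1-p)}{1+(2d-2)p}>p_c(d)$, which reads $p>(\sqrt3-1)/2$ in dimension~2.
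\end{abstract}

\subjclass[2020]{60K35, 82B43}
\keywords{Contact process, dynamic environment, percolation, exploration}

\maketitle

\section{Introduction}

In Harris' contact process~\cite{Harris74}, each infected vertex of a graph recovers at rate~$1$ and infects each of its neighbors at rate $\lambda$. Linker and Remenik~\cite{LR} let the graph evolve as well. In their Contact Process on Dynamic Edges, each edge of $\Zd$ is refreshed at rate $v$, it is available with probability $p$ after each refresh, and only available edges transmit the infection.

When $p$ and $v$ are small, the infection dies out for every $\lambda$. This leads to a threshold $p_1$, the density above which a large $\lambda$ allows survival at any given speed $v$. It is natural to compare $p_1$ with the critical parameter $p_c(d)$ of bond percolation. The inequality $p_1<p_c(1)=1$ is proved in~\cite{LR}. For $d\ge2$, Hil\'ario, Ungaretti, Valesin and Vares~\cite{HUVV} obtained $p_1\le p_c(d)$, and Deshayes and Marchand~\cite{DM} recently obtained $p_1<p_c(d)$.

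This note gives a simpler proof of the last result. As in~\cite{DM}, we explore a tree of infected sites, and an unavailable edge may be crossed later if the infection can wait for it. The difference is that we give this second chance to \emph{every} edge. The tree can then be compared directly with a homogeneous Bernoulli percolation whose parameter exceeds $p$ by an explicit amount, independent of $v$.

\section{Model and results}

\subsection{Model}
Fix $d\ge2$. Let $\theta(q)$ be the probability that the origin lies in an infinite cluster for Bernoulli percolation with parameter $q$ on the unoriented nearest-neighbor edges of $\Zd$, and let $p_c(d)=\inf\{q:\theta(q)>0\}$. The only result on percolation needed in our proof is the classical fact that $0<p_c(d)<1$, see~\cite[Chapter~1]{Grimmett}.

\medskip
\noindent
\textbf{The environment.} Let $p\in(0,1)$ and $v>0$. Each edge $e$ carries a right-continuous Markov chain $\omega_e=(\omega_e^t)_{t\ge0}$ on $\{0,1\}$. It jumps to $1$ (\emph{available}) at rate $vp$, and to $0$ (\emph{unavailable}) at rate
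\[
\gamma=v(1-p).
\]
It starts from its stationary law, the Bernoulli law with parameter $p$.

\medskip
\noindent
\textbf{The infection.} Let $\lambda>0$. We use the graphical construction~\cite{Harris78,LR}. Each site $x$ carries a Poisson process $R_x\subset(0,\infty)$ of \emph{recovery marks}, with rate $1$. Each edge $e$ carries a Poisson process $I_e\subset(0,\infty)$ of \emph{infection marks}, with rate $\lambda$. All the $\omega_e$, $I_e$ and $R_x$ are independent, so almost surely no two marks or jumps are simultaneous. A mark $t\in I_e$ is \emph{active} if $\omega_e^t=1$.

At time $0$, only the origin is infected. At a mark of $R_x$, the site $x$ becomes healthy. At an active mark of $e$, if one endpoint of $e$ is infected, the other one becomes infected. This defines the $\mathrm{CPDE}(p,v,\lambda)$. It \emph{lives forever} if at all times some site is infected.

The number of sites infected before time $t$ is dominated by a Yule process with rate $2d\lambda$, so it is finite. Hence, almost surely,
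\begin{equation}
\label{EQ:forever}
\text{if infinitely many sites are ever infected, the process lives forever.}
\end{equation}

\subsection{Previous results}
Let $\lambda_0(p,v)\in[0,\infty]$ be the infimum of the rates $\lambda$ for which the process lives forever with positive probability, and let
\[
p_1=\inf\{p\in(0,1):\ \lambda_0(p,v)<\infty\text{ for all }v>0\}.
\]
Linker and Remenik~\cite{LR} discovered the immunity zone, where $\lambda_0(p,v)=\infty$, and showed that it does not reach densities close to $1$. Theorem~1.1 of~\cite{HUVV} gives two further facts. For $p>p_c(d)$, the function $\lambda_0(p,\cdot)$ is bounded, so $p_1\le p_c(d)$. For $p<p_c(d)$, it tends to infinity as $v\to0$, so below $p_c(d)$ the infection rate has to be chosen after the speed.

To our knowledge, the only earlier proof that $p_1<p_c(d)$ for $d\ge2$ is that of Deshayes and Marchand~\cite{DM}. Their key observation is that a newly infected site and its parent can keep the infection alive between them while they wait for another edge to become available. To preserve independence, they use this only for a sparse periodic set of edges, and they bound the resulting gain with the FKG inequality. They then apply the Liggett--Schonmann--Stacey theorem~\cite{LSS} and couple two explorations, to reach a percolation with two types of edges. An adaptation of the Aizenman--Grimmett enhancement theorem~\cite{AG} shows that this percolation is supercritical.

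\subsection{Result and sketch of proof}
Set
\[
g(p)=p+\frac{p(1-p)}{1+(2d-2)p}.
\]

\begin{theorem}
\label{TH:main}
Let $d\ge2$, and let $p\in(0,1)$ satisfy $g(p)>p_c(d)$. For every $v>0$ and every $\lambda$ large enough, depending on $d$, $p$ and $v$,
\[
\P(\mathrm{CPDE}(p,v,\lambda)\text{ lives forever})>0.
\]
In particular, this holds for some $p<p_c(d)$, and $p_1<p_c(d)$.
\end{theorem}

The last sentence is the main theorem of~\cite{DM}. It follows from the first part, since $g$ is continuous and $g(p_c(d))>p_c(d)$. For $d=2$, Kesten's theorem $p_c(2)=1/2$~\cite{Kesten} gives $p_1\le(\sqrt3-1)/2<0.367$.

We take from~\cite{DM} the exploration of an infection tree and the idea that a site waits with the help of its parent. We use none of the statements of that paper. Letting every site wait for all its edges creates two kinds of dependence, and each is removed by an elementary argument.

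First, the edges leaving a site share the same waiting time. In Section~\ref{SEC:warm} we check that, for instantaneous infections, each of them is crossed with probability at least $g(p)$, whatever happened to the previous ones. This replaces the enhancement theorem.

Second, when a site asks its parent for help, the recovery marks of the parent have already been revealed. In Section~\ref{SEC:proof} we accept a child only if these marks are not too dense. The unrevealed marks of the child and of its edge then suffice to make the help reliable. This replaces the Liggett--Schonmann--Stacey theorem and the FKG inequality.

The final comparison between an exploration and Bernoulli percolation is standard, see~\cite[Lemma~1]{GM}, and we include its proof. Strict inequalities have been obtained in other models by giving a bonus to each explored edge, see~\cite{LUV} and the references there.

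\section{Warm up: one site with instantaneous infections}
\label{SEC:warm}

The following picture motivates Lemma~\ref{LEM:moments}, which is all that we use from this section. Suppose that $x$ has just infected $y$. The edge $\{x,y\}$ remains available for a time $L$, exponentially distributed with rate $\gamma$. If infections were instantaneous, $x$ and $y$ would undo each other's recoveries during this period, and $y$ would transmit through every edge that is available at some moment of it. Given $L$, a stationary edge has this property with probability
\begin{equation}
\label{EQ:Q}
Q=1-(1-p)e^{-vpL}.
\end{equation}
Note that $Q\in(p,1)$, and that the law of $Q$ does not depend on $v$.

As in epidemics with a random infectious period~\cite{Kuulasmaa}, the transmissions are independent given $L$. A prescribed sequence of $i$ successes and $j$ failures thus has probability
\[
m_{i,j}=\E\big[Q^i(1-Q)^j\big]>0,
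\]
and it is followed by a success with probability $m_{i+1,j}/m_{i,j}$.

\begin{lemma}
\label{LEM:moments}
Let $L$ be exponential with rate $\gamma$, and define $Q$ by~\eqref{EQ:Q}. For all integers $i\ge0$ and $0\le j\le 2d-2$, we have $m_{i+1,j}/m_{i,j}\ge g(p)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $m_{i+1,j}^2\le m_{i,j}\,m_{i+2,j}$, so the ratio is smallest for $i=0$. Moreover,
\[
m_{0,j}=(1-p)^j\,\frac{\gamma}{\gamma+jvp}=\frac{(1-p)^{j+1}}{1-p+jp},
\]
and therefore
\[
\frac{m_{1,j}}{m_{0,j}}=1-\frac{m_{0,j+1}}{m_{0,j}}=p+\frac{p(1-p)}{1+jp}\ge g(p).\qedhere
\]
\end{proof}

\section{Finite infection rate, with a second chance for every edge}
\label{SEC:proof}

We now prove Theorem~\ref{TH:main}. Fix $p$ and $q$ with $p_c(d)<q<g(p)$, fix $v>0$, and take $\lambda>\gamma^{-2}$.

\subsection*{First step}
We explore a tree of infected sites in the graphical construction. For an edge $e$, a site $x$ and $t\ge0$, let $\tau_e(t)$ be the first active mark of $e$ strictly after $t$, which is almost surely finite, and let
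\[
W_x(t)=\sum_{r\in R_x,\ r>t}e^{-\gamma(r-t)}.
\]
If $L$ is exponential with rate $\gamma$ and independent of $R_x$, then
\begin{equation}
\label{EQ:W}
W_x(t)=\E\big[\,|R_x\cap(t,t+L)|\ \big|\ R_x\big]
\qquad\text{and}\qquad \E[W_x(t)]=1/\gamma .
\end{equation}

The origin has no parent, so we start on the event
\[
G=\{R_0\cap[0,1]=\varnothing\}\cap\{W_0(1)\le\sqrt\lambda\}\cap\bigcap_{e\ni0}\{\tau_e(0)<1\}.
\]
The events in this intersection are independent. Each has positive probability, the second one because $\sqrt\lambda>1/\gamma$. So $\P(G)>0$. Fix an enumeration of $\Zd$, used for all the choices below, and run the following algorithm.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State reveal $R_0$ and the times $\tau_e(0)$ for $e\ni0$, and continue only if $G$ occurs
\State declare $0$ discovered and treated, and declare the edges $e\ni 0$ tested
\State discover each neighbor $y$ of $0$, with parent $0$ and $t_y\gets\tau_{\{0,y\}}(0)$
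\While{some discovered site is not treated}
  \State let $y$ be the first such site, $x$ its parent, $e\gets\{x,y\}$, $t\gets t_y$
  \State let $z_1,\dots,z_k$ be the undiscovered neighbors of $y$
  \State reveal $R_y$, and the pair $(\omega_e,I_e)$ after time $t$
  \State reveal the times $s_n=\tau_{\{y,z_n\}}(t)$, for $1\le n\le k$
  \For{$n=1,\dots,k$}
    \State test the edge $\{y,z_n\}$: its answer is $X_n$, defined in \eqref{EQ:X}
    \If{$X_n=1$} discover $z_n$, with parent $y$ and $t_{z_n}\gets s_n$
    \EndIf
  \EndFor
  \State declare $y$ treated
\EndWhile
\end{algorithmic}
\caption{The infection tree}
\end{algorithm}

We call one pass through the while loop a \emph{round}. It remains to define the answers in a round. Let $t+L$ be the first time after $t$ at which $e$ is unavailable, and call \emph{gaps} the connected components of $(t,\infty)\setminus I_e$. The round is \emph{good} if
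\begin{itemize}
\item[(a)] each point of $R_x\cap(t,t+L)$, and each of the times $s_1,\dots,s_k$, lies in a gap that contains no point of $R_y$;
\item[(b)] $W_y(s_n)\le\sqrt\lambda$ for $1\le n\le k$.
\end{itemize}
We set
\begin{equation}
\label{EQ:X}
X_n=\mathbf 1\{\text{the round is good and }s_n<t+L\}.
\end{equation}
The answers depend only on what has been revealed. We have $k\le2d-1$, because $x$ is already discovered. An edge is tested only when one endpoint is being treated and the other is undiscovered, so no edge is tested twice.

\begin{lemma}
\label{LEM:infected}
If $y$ is discovered with parent $x$, then both $x$ and $y$ are infected at time $t_y$, and $W_x(t_y)\le\sqrt\lambda$.
\end{lemma}

\begin{proof}
For the neighbors of the origin, this follows from the definition of $G$, on which $W_0(t_y)\le W_0(1)$. Suppose that it holds for $y$, and that $X_n=1$ in the round of $y$. We prove it for $z_n$. The bound on $W_y(s_n)$ is (b).

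The marks of $I_e\cap[t,t+L)$ are active, the first of them is $t$, and both $x$ and $y$ are infected at time $t$. By (a), between two consecutive such marks, at least one of $x$ and $y$ has no recovery mark. By induction, both sites are infected at each of these marks.

Since $s_n<t+L$, the gap containing $s_n$ begins at one of these marks, and by (a) it contains no point of $R_y$. So $y$ is infected at time $s_n$. As $s_n$ is an active mark of $\{y,z_n\}$, so is $z_n$.
\end{proof}

\subsection*{Second step}
We compare the tree with Bernoulli percolation with parameter $q$. Consider a round, and let $\mathcal F$ be the $\sigma$-algebra generated by everything revealed before it. Conditionally on $\mathcal F$, the following objects are independent:
\begin{itemize}
\item the processes $R_u$ of the untreated sites $u$, which have their original law;
\item the pairs $(\omega_f,I_f)$ of the untested edges $f$, which have their original law;
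\item for each discovered but untreated site $u$, joined to its parent by the edge $f$, the pair $(\omega_f,I_f)$ after time $t_u$, which consists of a chain started from state $1$ and an independent Poisson process with rate $\lambda$.
\end{itemize}
This follows by induction on the rounds. Indeed, line~1 and each round reveal some of these objects entirely. Apart from that, they reveal only $\tau_f(t)$, for some untested edges $f$ and an already known time $t$. This is a stopping time for $(\omega_f,I_f)$, at which $f$ is available, and the strong Markov property gives the third item.

\begin{lemma}
\label{LEM:answers}
If $\lambda$ is large enough, depending only on $d,p,q,v$, then in every round and for $0\le n<k$,
\[
\P(X_{n+1}=1\mid\mathcal F,X_1,\dots,X_n)\ge q\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
We work conditionally on $\mathcal F$, which fixes $x,y,t,z_1,\dots,z_k$ and $R_x$. By the above, $R_y$, $I_e\cap(t,\infty)$, $L$ and $s_1,\dots,s_k$ are independent, and $L$ is exponential with rate $\gamma$.

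We first show that the round is likely to be good. The gap containing a given time has mean length at most $2/\lambda$, so it meets $R_y$ with probability at most $2/\lambda$. The times listed in (a) are independent of the gaps and of $R_y$. By~\eqref{EQ:W} and Lemma~\ref{LEM:infected}, their mean number is $W_x(t)+k\le\sqrt\lambda+2d$. As for (b), each $W_y(s_n)$ has mean $1/\gamma$. A union bound and Markov's inequality give
\begin{equation}
\label{EQ:bad}
\P(\text{the round is not good}\mid\mathcal F)\le\epsilon_\lambda:=\frac{2(\sqrt\lambda+2d)}{\lambda}+\frac{2d}{\gamma\sqrt\lambda}.
\end{equation}

Next, given $L$, the events $\{s_n<t+L\}$, $1\le n\le k$, are independent. By stationarity, each has probability $F_\lambda(L)$, where, for $\ell>0$ and a stationary chain $\omega_f$,
\[
F_\lambda(\ell)=1-\E\Big[\exp\Big(-\lambda\int_0^\ell\omega_f^s\,ds\Big)\Big]
\xrightarrow[\lambda\to\infty]{}1-(1-p)e^{-vp\ell}.
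\]
Let $w\in\{0,1\}^n$, with $n\le k$, have $i$ ones and $j$ zeros, and define $Q$ by~\eqref{EQ:Q}. The map $a\mapsto a^i(1-a)^j$ is $2d$-Lipschitz on $[0,1]$, so~\eqref{EQ:X} and~\eqref{EQ:bad} yield
\[
\big|\P\big((X_1,\dots,X_n)=w\mid\mathcal F\big)-m_{i,j}\big|
\le\delta_\lambda:=\epsilon_\lambda+2d\,\E|F_\lambda(L)-Q|.
\]
The number $\delta_\lambda$ depends neither on the round nor on its past, and it tends to $0$ as $\lambda\to\infty$ by dominated convergence. For $n<k$, we get
\[
\P\big(X_{n+1}=1\mid\mathcal F,\,(X_1,\dots,X_n)=w\big)\ge\frac{m_{i+1,j}-\delta_\lambda}{m_{i,j}+\delta_\lambda}.
\]
Only the finitely many pairs $(i,j)$ with $i+j\le2d-2$ occur here. For each of them, the limit of the right-hand side is at least $g(p)>q$, by Lemma~\ref{LEM:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
Take $\lambda$ as in Lemma~\ref{LEM:answers} and condition on $G$. Let $f_1,f_2,\dots$ be the edges tested in the successive rounds, in order, and let $A_1,A_2,\dots$ be their answers. The answers determine the set $D$ of all discovered sites. Moreover, $A_1,\dots,A_{n-1}$ determine whether there is an $n$-th test and, if so, its round and its edge $f_n$. In that case, Lemma~\ref{LEM:answers} gives
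\[
\pi_n(A_1,\dots,A_{n-1}):=\P(A_n=1\mid G,A_1,\dots,A_{n-1})\ge q.
\]

Attach independent uniform variables $U_f$ on $[0,1]$ to the edges. Since no edge is tested twice, the recursion
\[
A_n=\mathbf 1\{U_{f_n}\le\pi_n(A_1,\dots,A_{n-1})\}
\]
produces a copy of the answers, and hence of $D$, with the same law. Suppose that $D$ is finite in this copy. Then all its sites are treated, so every edge $f$ from $D$ to its complement has answer $0$, and thus $U_f>q$. The cluster of the origin in the Bernoulli percolation $\{f:U_f\le q\}$ is then contained in $D$, and is finite. It follows that $\P(|D|=\infty\mid G)\ge\theta(q)$.

By Lemma~\ref{LEM:infected}, every site of $D$ is infected at some time. With~\eqref{EQ:forever} and $q>p_c(d)$, we conclude that
\[
\P(\mathrm{CPDE}(p,v,\lambda)\text{ lives forever})\ge\P(G)\,\theta(q)>0.\qedhere
\]
\end{proof}

\end{document}
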